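\documentclass[prl,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Is There a Magic Number for Milnor Attractors in Globally Coupled Maps?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations by Kaneko indicate that Milnor attractors take over the phase space of
globally coupled logistic maps once the number $N$ of elements exceeds 5--10.
We prove that a transition of this kind occurs in the same model, and we locate it.
Let the logistic map be at its band-merging point, and let the synchronized fixed point have
transverse multiplier $-(1+\gamma)$, with $\gamma>0$ small. Then the basin fraction of
Milnor attractors is exactly zero for $N\le\gamma^{-c/\gamma}$, and is at least
$1-2e^{-2\sqrt N}$ for every $N\ge\gamma^{-C/\gamma}$, where $c$ and $C$ are constants.
The critical number of elements is therefore finite, but can be arbitrarily large.
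It is set by the smallest available cluster weight, $1/N$.
We also prove that Milnor attractors exist for a set of positive measure in the plane of both parameters.
\end{abstract}

\maketitle

An attractor can draw in most initial conditions and still be unstable.
In Milnor's definition \cite{Milnor}, an attractor is a closed set whose basin has positive
measure, such that no smaller closed set has the same basin up to a null set.
Following Kaneko \cite{Kaneko}, we reserve the name \emph{Milnor attractor} for an attractor
from which arbitrarily small perturbations lead to a different one: each of its neighborhoods
meets the basin of another attractor in positive measure. As in Ref.~\cite{Kaneko}, where
attractors are labeled by their cluster sizes, the synchronized state counts as a single attractor.

Kaneko found numerically that the basin fraction of Milnor attractors in globally coupled maps
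rises sharply at 5--10 elements and then saturates \cite{Kaneko,Kaneko97}.
He attributed this to $(N-1)!$ overtaking $2^N$, and suggested that the critical number
depends little on the model. Later simulations pursued this ``magic number''
in other systems \cite{later}.
The instability itself is familiar from the theory of riddled basins \cite{AYYK,ABS,Lai}.
For coupled logistic maps, Maistrenko, Popovych, Mosekilde and co-workers studied whether a kicked
orbit returns to the synchronized state \cite{Maistrenko}, and found numerically that strongly
asymmetric two-cluster states are generally the first to become stable \cite{Popovych}.
Unstable attractors have been constructed rigorously in skew products \cite{AYYK,Kan} and in
pulse-coupled oscillators \cite{pulse}. To our knowledge, however, neither their dominance in
globally coupled logistic maps nor a threshold in $N$ has been proved.

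In this Letter we prove both, for an interval of coupling strengths, and determine the logarithm of the
threshold up to a constant factor. We then show that the Milnor attractors
persist on a parameter set of positive measure. Finally we discuss what this means for the magic number.

The model is the globally coupled map \cite{GCM}
\begin{equation}
x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\frac{\epsilon}{N}\sum_{j=1}^N f(x_n(j)),
\qquad f(x)=1-ax^2 .
\label{gcm}
\end{equation}
Every point of $[-1,1]^N$ enters the invariant cube $Q=[1-a,1]^N$ in one step.
Let $S$ be the diagonal of $Q$, and let $b_N$ be the fraction of the volume of $Q$ attracted to Milnor attractors.
Let $\tau=1.839287$ be the real root of $\tau^3=\tau^2+\tau+1$ (decimals are rounded), and put
\[
a_0=\tau(\tau-1)=1.543689,\qquad \mu=2(\tau-1)=1.678574,\qquad
\epsilon(\gamma)=1-\frac{1+\gamma}{\mu}.
\]
At $a=a_0$ the two chaotic bands of $f$ merge at the fixed point $1/\tau$, whose multiplier is $-\mu$.
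For $\epsilon=\epsilon(\gamma)$ its multiplier transverse to $S$ is $-(1+\gamma)$.

\medskip\noindent
\textbf{Theorem 1.} \emph{There are constants $c,C,\gamma_0>0$ such that, for $a=a_0$ and
$\epsilon=\epsilon(\gamma)$ with $0<\gamma<\gamma_0$, the set $S$ is an attractor and the following hold.}

\emph{(i) If $2\le N\le\gamma^{-c/\gamma}$, almost every orbit in $Q$ converges to $S$. Hence $b_N=0$.}

\emph{(ii) If $N\ge\gamma^{-C/\gamma}$, every neighborhood of $S$ contains an open subset of the basin of
a stable two-cluster cycle, while $S$ attracts a fraction at least $1-2e^{-2\sqrt N}$ of $Q$.
Hence $b_N\ge1-2e^{-2\sqrt N}$.}
\medskip

The mechanism is as follows. Elements separate only while the mean field lingers near the fixed point,
and it can return there only through the critical point. That passage squares the separation, and
undoing the loss requires a stay of about $\gamma^{-1}\log(1/\gamma)$ steps.
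But the variance of the elements displaces the mean field and cuts the stay short.
A lasting separation thus needs a variance far smaller than the squared separation, that is,
a very light cluster. Such clusters exist only for large $N$, and random initial conditions almost never produce them.

For the proof we use $u=ax/\mu$, in which the local map is $g(u)=A-\mu u^2$ with $A=a/\mu$.
At $a=a_0$ we have $A=\tau/2$, the elements lie in $J=[-\frac12,A]$, and
$0\mapsto A\mapsto-\frac12\mapsto\frac12\mapsto\frac12$.
The map $g$ exchanges the bands $[-\frac12,\frac12]$ and $[\frac12,A]$.
Since the coupling is an average, elements that all lie in one band alternate together between the bands forever.
With $\langle\cdot\rangle$ the average over elements, write
\[
m_n=\langle u_n\rangle,\quad w_n=m_n-\tfrac12,\quad M_n=\langle u_n^2\rangle,\quad
V_n=M_n-m_n^2,\quad D_n=\max_{i,j}|u_n(i)-u_n(j)| .
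\]
Then
\begin{align}
u_{n+1}(i)&=A-\mu M_n-(1+\gamma)\,[u_n(i)^2-M_n],\label{u}\\
w_{n+1}&=-\mu(M_n-\tfrac14)=-\mu(w_n+w_n^2+V_n).\label{w}
\end{align}
Below, $K$ and $c$ are positive constants independent of $N$ and $\gamma$, which may change from line to line.
Orbits that reach $D_n=0$ are synchronized and need no discussion.

We begin with a global estimate. It also holds for $\gamma=0$, and with the elements replaced by any
probability distribution on $J$. Its proof uses telescoping terms, as in ergodic optimization \cite{Jenkinson}.

\medskip\noindent
\textbf{Lemma 1.} \emph{For small $\gamma\ge0$, every difference $\Delta_n=u_n(i)-u_n(j)$ satisfies}
\begin{equation}
|\Delta_n|\le K|\Delta_k|\exp\Big[K\gamma(n-k)-c\sum_{l=k}^{n-1}(\Delta_l^2+w_l^2)\Big]
\qquad(k\le n).
\label{global}
\end{equation}
\emph{Moreover, $D_n\le K(\gamma+1/n)^{1/3}$.}

\smallskip\noindent\emph{Proof.}
Put $\sigma_n=u_n(i)+u_n(j)$, $p_n=|\sigma_n|$ and $t_n=\max(0,-\sigma_{n+1})$.
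Let $\nu=1-1/\mu=0.404256$ and $b=(\mu-1)/(\mu+1)=0.253334$. By (\ref{u}),
\begin{equation}
|\Delta_{n+1}|=(1+\gamma)p_n|\Delta_n|,\qquad
\sigma_{n+1}=\tfrac32+2\nu w_{n+1}-\tfrac12(p_n^2+\Delta_n^2)+O(\gamma).
\label{pair}
\end{equation}
Summing (\ref{w}) over a time interval gives $\nu\sum w_{n+1}\le-b\sum w_{n+1}^2+O(1)$.
Let $G(p)=p/2+p^2/4-3/4-\log p\ge0$. Using $p_{n+1}=\sigma_{n+1}+2t_n$ and summing (\ref{pair}) over an
interval of length $l$, we obtain
\begin{equation}
\sum\log p_n\le\sum(t_n-X_n)+O(1+\gamma l),\qquad
X_n=G(p_n)+\tfrac14\Delta_n^2+bw_{n+1}^2 .
\label{sum}
\end{equation}

If $\sigma_n<0$, both elements lie in $[-\frac12,\frac12]$, so $\sigma_{n+1}\ge1-2\nu-O(\gamma)>0$.
Thus times with $t_n>0$ are never adjacent. We claim that at such times
\begin{equation}
t_n\le X_n+X_{n-1}-0.005 .
\label{margin}
\end{equation}
By compactness, it suffices to prove this with $0.01$ in place of $0.005$, assuming $\gamma=0$ and $\sigma_{n+1}\le0$.
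Then $p_n=\sigma_n$. Write $q=p_{n-1}$ and $H(p)=\log p-p/2+p^2/4$.
The function $-2\nu w-bw^2$ decreases on $w\ge-1$, so
\[
t_n-X_n-X_{n-1}\le
\Big[H(p_n)+\tfrac14(q^2-1)\Delta_{n-1}^2-bw_n^2\Big]-G(q)-\big(\tfrac34-2\nu+b\big),
\]
where $p_n=\frac32+2\nu w_n-\frac12(q^2+\Delta_{n-1}^2)$.
Since $H'\ge\sqrt2-\frac12$, the bracket increases with $w_n$ up to the largest possible value, $w_n=A-\frac12$.
There $p_n=\tau-\frac12(q^2+\Delta_{n-1}^2)$. The bracket then decreases with $\Delta_{n-1}^2$, because
$1/p+3p/2\ge\sqrt6>\tau$ gives $H'(p_n)>\tau-p_n-\frac12\ge\frac12(q^2-1)$.
As $\frac34-2\nu+b+b(A-\frac12)^2>0.239$, we get
\[
t_n-X_n-X_{n-1}\le\Theta(q)-0.239,\qquad
\Theta(q)=\log(qp)+\frac{p^2}{4}-\frac q2+\frac34-\frac\tau2,\quad p=\tau-\frac{q^2}{2}.
\]
Now $\Theta''=-q^{-2}-q^2p^{-2}+\tau-1/p-3p/2<0$, while $\Theta(0.68)<0.2263$ and $0<\Theta'(0.68)<0.001$.
Hence $\Theta<0.228$ on $0<q<\sqrt{2\tau}$, which proves (\ref{margin}).

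Since $\Delta_n$ and $w_n$ are bounded, (\ref{sum}) and (\ref{margin}) give (\ref{global}).
For the last assertion take $l=\min(n,\lfloor1/\gamma\rfloor)$. By (\ref{global}), $|\Delta_n|\le K|\Delta_k|$ for $n-l\le k\le n$.
A second use of (\ref{global}) gives $|\Delta_n|\le Ke^{-cl\Delta_n^2}\le K/(l\Delta_n^2)$. $\square$
\medskip

Next we bound the stays near the fixed point. Fix a small $\rho>0$, and let $Z=[\frac12-\rho,\frac12+\rho]$.
By Lemma 1 there is $n_0$ such that $D_n\le\rho$ for $n\ge n_0$ and all small $\gamma$. We consider only these times.
While $m_n\notin Z$, (\ref{global}) makes $D_n$ decay exponentially, at a rate $c_1\in(0,1)$ depending only on $\rho$.
If $m_n\in Z$ and all elements lie in one band, the numbers $v=u_n(i)-\frac12$ have one sign, so
\begin{equation}
|w_{n+1}|=\mu|\langle v(1+v)\rangle|\ge\tfrac32|w_n| .
\label{expand}
\end{equation}
Call a time $k$ a \emph{passage} if $m_{k+2}\notin Z$ and $m_{k+3}\in Z$. Let $T$ be the length of the ensuing stay in $Z$,
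and let $k'\le\infty$ be the next passage. Let $\ell_n$ count the times strictly between $k$ and $n$ at which $m\notin Z$.
Put $L_n=\log(1/D_n)$.

\medskip\noindent
\textbf{Lemma 2.} \emph{There is $K_0$ with the following property. If $V_k\ge e^{-B}D_k^2$ at a passage $k$,
and $K_0\gamma B\le L_k$, then}
\[
T\le K(L_k+B),\qquad L_n\ge L_k+1+c_1\ell_n\quad(k<n\le k').
\]

\noindent\emph{Proof.}
Here $K$ is also independent of $\rho$.
By (\ref{w}), $|M_{k+2}-\frac14|\le\rho/\mu$. Since $V_{k+2}\le\rho^2$ and $m_{k+2}\notin Z$, this forces $m_{k+2}<-\frac12+\rho$.
Going back twice more gives $m_{k+1}>A-\rho$ and then $r^2:=M_k<\rho$.
So at time $k$ all elements lie in the central band. Using the alternation of the bands,
\[
A-m_{k+1}=\mu r^2,\qquad m_{k+2}+\tfrac12\ge\mu(A-m_{k+1}),\qquad
w_{k+3}\ge\tfrac\mu2(m_{k+2}+\tfrac12)\ge r^2 .
\]
Now (\ref{expand}) gives $T\le K\log(1/r)$, and $r\ge e^{-B/2}D_k$ gives the first assertion.

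By (\ref{pair}), $D_{k+1}\le K(r+D_k)D_k$. Applying (\ref{global}) from time $k+1$, we find
\[
D_n\le K(r+D_k)\,r^{-K\gamma}\,e^{-c_1\ell_n}D_k .
\]
For small $\gamma$ and large $K_0$ we have $r^{1-K\gamma}\le r^{1/2}$ and
$D_kr^{-K\gamma}\le D_k^{1-K\gamma}e^{K\gamma B/2}\le D_k^{1/2}$.
The prefactor is therefore at most $2K\rho^{1/4}$, which is below $1/e$ for small $\rho$. $\square$
\medskip

This already yields part (i) of Theorem 1. One element lies at distance at least $D_n/2$ from the mean, so
\begin{equation}
V_n\ge D_n^2/(4N).
\label{finite}
\end{equation}
For $n\ge1/\gamma$, Lemma 1 gives $L_n\ge\frac14\log(1/\gamma)$.
If $N\le\gamma^{-c/\gamma}$ with $c$ small, Lemma 2 thus applies with $B=\log(4N)$ at every late passage.
Hence $D_n\to0$ unless $m_n$ eventually remains in $Z$.

The exceptional orbits form a null set. Consider two orbits with $m_n\in Z$ and $D_n\le\rho$ for all $n\ge0$.
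By (\ref{u}), their difference $d$ evolves by matrices that are $O(\rho+\gamma)$-close, in the maximum norm, to the matrix
acting as $-\mu$ on the diagonal and as $-1$ on vectors of zero sum.
Hence the cone $\|d-\langle d\rangle\|_\infty\le|\langle d\rangle|$ is invariant, and in it $|\langle d\rangle|$ grows
by a factor of at least $3/2$ per step. Each line parallel to the diagonal therefore contains at most one such initial point,
and these points form a null set by Fubini's theorem. So do their preimages, because the Jacobian of
(\ref{gcm}) is nonzero almost everywhere. This proves (i).

For large $N$ the bound (\ref{finite}) is too weak, and we use the regularity of a random initial condition.
Put $h=N^{-1/4}$. With probability at least $1-2e^{-2Nh^2}=1-2e^{-2\sqrt N}$, the empirical distribution function of the
$u_0(i)$ is everywhere within $h$ of the uniform one on $J$ \cite{Massart}. Call such initial conditions \emph{regular}.

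\medskip\noindent
\textbf{Lemma 3.} \emph{For large $N$ and a regular initial condition, $V_n\ge e^{-B_n}D_n^2$ for all $n$, where}
\[
B_n=B_0+8\sum_{l<n}\min(1,D_l/|m_l|),\qquad B_0=\log(4\cdot32^4).
\]

\noindent\emph{Proof.}
Label the elements in their initial order. Let $\Lambda_n\ge\frac12$ be the least number such that
\[
|u_n(i)-u_n(j)|\le\Lambda_nD_n\,(|i-j|/N+h)\qquad\text{for all }i,j .
\]
Regularity gives $\Lambda_0\le4$. Suppose that $\Lambda_nh\le\frac18$.
Then at least $N/(8\Lambda_n)$ elements lie within $D_n/4$ of the element farthest from the mean, so
$V_n\ge D_n^2/(128\Lambda_n)$.

Let $R_+$ and $R_-$ be the largest and smallest of the $|u_n(i)|$. By (\ref{u}),
\[
\Lambda_{n+1}/\Lambda_n\le 2R_+D_n/(R_+^2-R_-^2).
\]
If all elements have one sign, the right side is $1+D_n/(R_++R_-)\le1+\min(1,D_n/|m_n|)$.
Otherwise $|m_n|\le D_n$ and $R_+\ge D_n/2$. Consecutive elements differ by at most $D_n/4$, so $R_-\le D_n/8$,
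and the right side is at most $16/3$. In both cases $\log(\Lambda_{n+1}/\Lambda_n)\le2\min(1,D_n/|m_n|)$.

Thus $4(8\Lambda_n)^4\le e^{B_n}$ up to and including the first time at which $\Lambda_nh>\frac18$.
Before that time the variance bound above proves the lemma.
From that time on, $4N\le e^{B_n}$, and (\ref{finite}) proves it. $\square$
\medskip

We also need to know that the mean field leaves $Z$ by a time independent of $N$ and $\gamma$.
Evolve the uniform distribution on $J$ with $\gamma=0$, so that $u_{n+1}=C_n-u_n^2$ with $C_n=A-(\mu-1)M_n$.
Its moments
\[
\langle u_0^{2j}\rangle=\frac{A^{2j+1}+2^{-2j-1}}{(2j+1)(A+\frac12)}
\]
are $0.21197$, $0.09707$, $0.05677$ and $0.03698$ for $j=1,\dots,4$. Binomial expansion gives
$C_0=0.7758$, $M_1=0.3700$, $C_1=0.6685$, $\langle u_1^4\rangle=0.178$ and $M_2=0.130<0.135$.
Also $0\le u_2\le C_1$. It follows that $m_3>0.69$ and $u_3>0.38$, whence
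\[
u_4<A-(\mu-1)\,0.69^2-0.38^2<\tfrac12 .
\]
From then on the distribution lies in one band at a time. It has no atoms, so $w_n\ne0$, and
(\ref{expand}) gives a time $n_1\ge n_0+3$ with $|w_{n_1}|>\rho$.
Since $w_{n_1}$ is a polynomial in $\gamma$ and finitely many initial moments, this inequality also holds
for every regular initial condition when $\gamma$ is small and $N$ is large.

We can now show that all these initial conditions synchronize \cite{note}.
If $m_n\notin Z$ for all $n\ge n_1$, this follows from Lemma 1.
Otherwise let $k$ be the first passage with $k\ge n_1-2$. Then $B_k\le B_0+8k$ and $L_k\ge\max(1,c_1(k-n_1)-K)$, so
\begin{equation}
B_k\le K_*L_k
\label{induct}
\end{equation}
for a constant $K_*\ge16/c_1$ independent of $N$ and $\gamma$. Take $\gamma\le1/(K_0K_*)$.
At any passage where (\ref{induct}) holds, Lemma 2 applies. If $k'<\infty$, then, counting separately the times outside and inside $Z$,
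\[
B_{k'}-B_k\le8(1+\ell_{k'})+24\,TD_k
\le8(1+\ell_{k'})+KK_*L_ke^{-L_k}
\le K_*(1+c_1\ell_{k'})\le K_*(L_{k'}-L_k).
\]
The third inequality uses $L_k\ge\log(1/\rho)$ with $\rho$ small.
Hence (\ref{induct}) holds at all later passages, and $D_n\to0$ by Lemma 2. This is the volume bound in (ii).

We turn to the attractor that makes $S$ a Milnor attractor. It is a strongly asymmetric cycle of the kind observed
in Ref.~\cite{Popovych}. The construction resembles that of sinks near a homoclinic tangency \cite{Newhouse}.

\medskip\noindent
\textbf{Lemma 4.} \emph{For $N\ge\gamma^{-C/\gamma}$ there is a linearly stable two-cluster cycle whose basin
accumulates at the synchronized fixed point.}

\smallskip\noindent\emph{Proof.}
Place a fraction $1-p$ of the elements at $u=x$ and the rest at $u=x+d$. For now $p$ is a real parameter.
With $\eta=p\epsilon/(1-\epsilon)$ the dynamics is
\[
\Phi(x,d)=(g(x)+\eta d',\,d'),\qquad d'=-(1+\gamma)(2x+d)d .
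\]
Put $\beta_n=-2(1+\gamma)(x_n+d_n)$, the derivative of $d_{n+1}$ with respect to $d_n$.
If $x_n$ and $x_{n+1}$ are within $\gamma^2$ of $\frac12$ and $d_n=O(\sqrt\gamma)$, direct expansion gives
\begin{equation}
d_{n+2}/d_n=1+2\gamma-2d_n^2+O(\gamma^{3/2}),\qquad
\beta_n\beta_{n+1}=1+2\gamma-6d_n^2+O(\gamma^{3/2}).
\label{two}
\end{equation}

The inverse branch $\psi(x)=\sqrt{(A-x)/\mu}$ maps $U=[-0.1,0.8]$ into $[0.26,0.78]$.
Its iterates converge to $\frac12$, since $\psi$ is decreasing and the 2-cycle of $g$ contains a negative point.
The linearizing coordinate $\phi=\lim(-\mu)^n(\psi^n-\frac12)$ is smooth and increasing on $U$.
It satisfies $\phi'(\frac12)=1$, and $\phi\circ g=-\mu\phi$ on $\psi(U)$. Let $z_0=-\phi(0)>0$.

Let $P$ be the least even integer above $K_2\gamma^{-1}\log(1/\gamma)$. We look for a $P$-cycle in the box
\[
|z-z_0|\le\delta_0,\qquad -K_1\sqrt\gamma\le d_0\le-\sqrt\gamma/K_1,\qquad|\zeta|\le1,
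\]
where $z$ and $\zeta$ determine $\eta$ and $x_0$ by
\[
\eta=\frac{(\mu-1)z}{\tau d_0^2\mu^P},\qquad x_0=\eta\zeta .
\]
Here $\delta_0$ is a small constant, and $K_1$ and then $K_2$ are chosen large. The symbol $o(1)$ refers to $\gamma\to0$,
uniformly on the box. Note that $\eta$ is smaller than any power of $\gamma$.

Up to factors $1+o(1)$, the first steps give $d_1=-d_0^2$, $d_2=d_3=\tau d_0^2$ and
$x_3-\frac12=\eta\tau d_0^2(\mu^2+\mu+1)$. We claim that, for $3\le n\le P$,
\begin{equation}
\phi(x_n)=-z(-\mu)^{n-P}\,[1-\mu^{-n}+o(1)],\qquad
|d_n|\le K\min(\sqrt\gamma,\;1.2^nd_0^2).
\label{orbit}
\end{equation}
The two estimates are proved together by induction.
For the first, iterate $\phi(x_{n+1})=-\mu\phi(x_n)+\eta d_{n+1}\phi'$, with $\phi'$ taken at an intermediate point.
For each fixed $n\ge3$ we have $d_n=(-1)^{n+1}\tau d_0^2[1+o(1)]$ and $\phi'=1+o(1)$.
The terms beyond a fixed index $j$ make a relative contribution $O((1.2/\mu)^j)$, by the second estimate.
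Summing the geometric series gives the first estimate.

Conversely, the first estimate keeps $x_n$ in $\psi(U)$ for $n<P$, with $|x_n-\frac12|\le K\mu^{n-P}$.
So (\ref{two}) applies until the last $O(\log(1/\gamma))$ steps.
It shows that $d_n^2/\gamma$ rises into $[\frac23,\frac43]$ within $K\gamma^{-1}\log(1/\gamma)$ steps and stays there, with $K$ independent of $K_2$.
Over the last steps the sum of $|x_n-\frac12|+|d_n|+\gamma$ is bounded and $x_n\ge0.26$.
These steps therefore change $|d_n|$ by a factor between two positive absolute constants. This gives the second estimate.
It also shows, for large $K_1$, that
\begin{equation}
-K_1\sqrt\gamma<d_P<-\sqrt\gamma/K_1 .
\label{return}
\end{equation}
Likewise, (\ref{two}) gives $|\prod_{n<P}\beta_n|\le\gamma^{-K}e^{-\gamma P/2}\le\gamma^2$ for large $K_2$.

To find the trace of $D\Phi^P$, put $\Pi_n=\prod_{j=1}^{n-1}g'(x_j)$. By (\ref{orbit}), $|\Pi_n|$ is of order $\mu^n$.
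Thus $\eta\Pi_P$ has constant sign on the box and is of order $1/\gamma$.
Write a tangent vector at time $n\ge1$ as $\Pi_n(\eta E_n,Y_n)$. Then
\[
E_{n+1}=E_n+Y_{n+1},\qquad
Y_{n+1}=\frac{\beta_n}{g'(x_n)}Y_n+O(\eta E_n),\qquad
\Big|\frac{\beta_n}{g'(x_n)}\Big|=(1-\epsilon)\Big|1+\frac{d_n}{x_n}\Big|\le\frac23 .
\]
The initial vector $(1,0)$ gives $E_1=-2\mu\zeta+O(\sqrt\gamma)$ and $Y_1=O(\sqrt\gamma)$.
The vector $(0,1)$ gives $E_1=Y_1=\beta_0=O(\sqrt\gamma)$. Since $\eta P=o(1)$, we obtain
\begin{equation}
\operatorname{tr}D\Phi^P=\eta\Pi_P\,[-2\mu\zeta+o(1)]+\prod_{n<P}\beta_n .
\label{trace}
\end{equation}

By (\ref{orbit})--(\ref{trace}), the functions $x_P-x_0$, $d_P-d_0$ and $\operatorname{tr}D\Phi^P$ have opposite signs on the
two $z$-faces, $d_0$-faces and $\zeta$-faces of the box, respectively.
By the Poincar\'e--Miranda theorem they have a common zero. This is a cycle with $d\ne0$, with zero trace, and with determinant
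$g'(x_0)\Pi_P\prod\beta_n=O(\gamma)$. Perturbations of zero sum within the two clusters have multipliers
$(1-\epsilon)^Pg'(x_0)\Pi_P$ and $\prod\beta_n$. All multipliers are therefore $o(1)$.

The derivatives of $\Phi^P$ in $(x,d,\eta)$ up to second order are at most $K^P$, and $\det(I-D\Phi^P)=1+O(\gamma)$.
After enlarging $K$, the implicit function theorem continues the cycle over an interval of $p$ of length $K^{-P}$,
on which it remains stable and its points move by less than $\gamma^3$.
This interval contains a multiple of $1/N$ whenever $N\ge K^P$, and $K^P\le\gamma^{-C/\gamma}$.

Finally, iterate $(x_3,d_3)$ backward with the local inverse of $\Phi$ at $(\frac12,0)$. We start from $d_3=O(\gamma)$.
Each step satisfies $|x_n-\frac12|\le\frac23(|x_{n+1}-\frac12|+\eta|d_{n+1}|)$, so (\ref{two}) remains valid, and
$|d|$ shrinks by a factor of at least $1+\gamma$ every two steps. The backward orbit thus converges to the fixed point,
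and it lies in the open basin of the cycle. $\square$
\medskip

To complete Theorem 1, it remains to check that $S$ is an attractor in Milnor's sense.
The same argument will show that the Milnor attractors are not confined to $a=a_0$.
It is the usual stable-manifold construction \cite{AYYK,ABS}, which we carry out because $f$ has a critical point
and we want uniformity in $N$.

We use two facts about logistic maps \cite{dMvS}. First, suppose that $f$ has an absolutely continuous invariant probability measure
with support $[1-a,1]$, as it does at $a_0$. Then almost every orbit is dense in this interval and has the same
Lyapunov exponent $\lambda>0$, which equals the entropy of the measure.
Second, the topological entropy is continuous in $a$ and equals $\frac12\log2$ at $a_0$.
As $\sqrt2/\mu<0.85$, it follows that $(1-\epsilon)e^\lambda<1$ for all such $a$ near $a_0$ and all small $\gamma$.

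\medskip\noindent
\textbf{Lemma 5.} \emph{For such parameters, let $u_0(i)=t+y(i)$, where $y$ has zero mean and diameter at most $\delta$.
The orbit is asymptotic to a dense orbit in $S$ for all $t\in[g(A),A]$ outside a set whose measure tends to zero
with $\delta$, uniformly in $y$ and $N$.}

\smallskip\noindent\emph{Proof.}
Choose $\alpha>0$ with $(1-\epsilon)e^\lambda\le e^{-6\alpha}$. Write $\xi_n=g^n(\xi)$ and $\xi_n'=(g^n)'(\xi)$.
Let $\Gamma$ be the set of $\xi$ with dense orbit such that, for all $n$,
\[
|\xi_n|\ge\theta e^{-\alpha n},\qquad
\theta e^{-\alpha n}\le e^{-\lambda n}|\xi_n'|\le\theta^{-1}e^{\alpha n}.
\]
For small $\theta$ it has nearly full measure. Fix $\theta$; now $o(1)$ refers to $\delta\to0$.
For $\xi\in\Gamma$ put $R_n=\delta^{1/2}|\xi_n'|e^{-(\lambda+3\alpha)n}$, and let
$I_n(\xi)$ be the set of $t$ with $|m_j(t)-\xi_j|\le R_j$ for all $j\le n$.

By (\ref{u}), $D_{j+1}\le(1-\epsilon)|g'(m_j)|(1+D_j/|m_j|)D_j$.
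When $D_j/|m_j|$ is small, the tangent cone $\|d-\langle d\rangle\|_\infty\le|\langle d\rangle|$ is invariant,
and $\langle d\rangle$ is multiplied by $g'(m_j)[1+O(D_j/|m_j|)]$.
Induction then gives $\sum_{j\le n}(R_j+D_j)/|\xi_j|=o(1)$ on $I_n(\xi)$, together with
\begin{equation}
D_{n+1}\le2\theta^{-1}\delta e^{-5\alpha(n+1)},\qquad
\frac{dm_{n+1}}{dt}=[1+o(1)]\,\xi_{n+1}' .
\label{leaf}
\end{equation}
Moreover $m_{n+1}=g(m_n)-\mu V_n$, with $V_n=o(|\xi_n|R_n)$, and $R_{n+1}=e^{-\lambda-3\alpha}|g'(\xi_n)|R_n$.
So, again inductively, $I_n(\xi)$ is an interval that $m_n$ maps monotonically onto $[\xi_n-R_n,\xi_n+R_n]$.
These intervals shrink to a point $\chi(\xi)$, whose orbit is asymptotic to that of $\xi$.
The construction also works with the smaller radii $\delta^{3/4}|\xi_n'|e^{-(\lambda+6\alpha)n}$. Therefore
\begin{equation}
|m_n(\chi(\tilde\xi))-\tilde\xi_n|=o(R_n(\xi))\qquad\text{for all }\xi,\tilde\xi\in\Gamma .
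\label{close}
\end{equation}

Let $\tilde\xi\ne\xi$. As long as $\chi(\tilde\xi)\in I_n(\xi)$, (\ref{close}) gives
$\tilde\xi_{n+1}-\xi_{n+1}=[1+o(1)]\,\xi_{n+1}'(\tilde\xi-\xi)$.
Since $R_n/|\xi_n'|\to0$, there is a first $n$ with $\chi(\tilde\xi)\notin I_n(\xi)$.
At that time, by (\ref{close}), the differences $m_n(\chi(\tilde\xi))-m_n(\chi(\xi))$ and $\tilde\xi_n-\xi_n$ agree up to a factor $1+o(1)$.
With (\ref{leaf}) this yields $|\chi(\tilde\xi)-\chi(\xi)|=[1+o(1)]\,|\tilde\xi-\xi|$.
Hence $\chi(\Gamma)$ has measure $[1+o(1)]\,|\Gamma|$, and it lies within $\delta^{1/2}$ of $\Gamma$. $\square$
\medskip

A set of positive measure thus has all of $S$ as its limit set, and Theorem 1 is proved.
We can now vary both parameters.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $0<\gamma<\gamma_0$. Every neighborhood of $(a_0,\epsilon(\gamma))$ contains a set of
parameters $(a,\epsilon)$ of positive area for which, for all $N\ge\gamma^{-C/\gamma}$, the set $S$ is a Milnor attractor.
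The basin of a stable two-cluster cycle accumulates at every point of $S$, while $S$ attracts most nearby points
in the sense of Lemma 5.}

\smallskip\noindent\emph{Proof.}
The cycles of Lemma 4 are stable and the fixed point is a source.
So the cycles, and their backward orbits to the fixed point, persist for nearby $(a,\epsilon)$,
uniformly on the compact interval of $p$.

By the intermediate value theorem there are values $a_1>a_0$, arbitrarily near $a_0$, for which the critical orbit of $f$
lands on the positive fixed point. These maps are not renormalizable, and hence are topologically mixing on $[1-a_1,1]$.
Every mixing Misiurewicz parameter is a Lebesgue density point of mixing Collet--Eckmann parameters \cite{ABP}.
The latter have an absolutely continuous invariant probability measure with support $[1-a,1]$, so Lemma 5 applies to them.
Discard the countably many for which the critical orbit hits the fixed point.
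For the rest, the preimages of the fixed point are dense in $S$, and at each of them the corresponding iterate of (\ref{gcm})
is a local diffeomorphism. The basin of the cycle therefore accumulates at all these preimages, and so at every point of $S$. $\square$
\medskip

Theorem 1 establishes the qualitative picture of Ref.~\cite{Kaneko}: at fixed parameters, Milnor attractors are absent for
few elements and attract nearly everything for many. It also shows that there is no universal magic number, even within the model (\ref{gcm}).
Whether the threshold $N_*$ is defined by the first appearance of a Milnor attractor or by dominance at all larger sizes, it obeys
\[
c\,\gamma^{-1}\log(1/\gamma)\le\log N_*\le C\,\gamma^{-1}\log(1/\gamma).
\]
The comparison of $(N-1)!$ with $2^N$ does not involve $\gamma$, so it cannot by itself determine $N_*$.

These results do not contradict the simulations, which concern the partially ordered phase at $\epsilon=0.1$.
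Our couplings lie just below $0.4043$, and the basins of our cycles occupy at most a fraction $2e^{-2\sqrt N}$ of $Q$,
so a test with a limited number of random kicks may miss them.
We have proved global dominance only at $a=a_0$; on the parameter set of Theorem 2 we have proved it only near $S$.
Non-identical elements are not treated here. It remains open whether the value 5--10 in the partially ordered phase
is also fixed by the weight of the lightest cluster needed for an escape.

\begin{thebibliography}{99}
\bibitem{note}
The uniform distribution is used only to bound $\Lambda_0$ and to find $n_1$.
The argument therefore covers independent initial values with any density that is supported on an interval and bounded away from zero there,
provided that its mean field at $\gamma=0$ does not converge to the fixed point. Then $\gamma_0$ depends on the density.
We have verified this proviso only for the uniform density on $[1-a_0,1]$.
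\end{thebibliography}

\end{document}
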